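\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prp}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{crl}[lemma]{Corollary}
\newtheorem*{crl*}{Corollary}
\newtheorem{question}[lemma]{Question}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{dfn}[lemma]{Definition}

\newcommand{\om}{\omega}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\forces}{\Vdash}
\newcommand{\U}{\mathscr{U}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TK}{\mathbb{T}(\mathbf{K})}
\newcommand{\FIN}{\mathrm{FIN}}
\newcommand{\FU}{\mathrm{FU}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\suc}{\mathrm{succ}}
\newcommand{\irr}{\mathfrak{irr}}
\newcommand{\rnwd}{\mathfrak{r}_{\mathsf{nwd}}}
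\newcommand{\rscat}{\mathfrak{r}_{\mathsf{scat}}}
\newcommand{\cofM}{\mathrm{cof}(\mathcal{M})}
\newcommand{\nonM}{\mathrm{non}(\mathcal{M})}
\newcommand{\nonN}{\mathrm{non}(\mathcal{N})}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}

\title{Filters, irresolvability and independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A topological space without isolated points is said to be irresolvable if it has no two disjoint dense subsets. The least $\pi$-weight of a countable regular irresolvable space is denoted $\irr$, and it is known that $\max\{\mathfrak{d},\mathfrak{r}\}\leq\irr\leq\mathfrak{i}$.

We show that $\irr<\mathfrak{i}$ is consistent, which answers a question of Cancino-Manr\'iquez, Hru\v{s}\'ak and Meza-Alc\'antara. The witness is a countable maximal topological group, taken from a model of $\CH$, which stays irresolvable in a generic extension where $\nonM=\nonN=\aleph_2$. This establishes the independence of $\irr$ and $\cofM$. We also show in $\ZFC$ that $\irr<\cofM$ implies the existence of a nowhere dense ultrafilter.
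\end{abstract}

\maketitle

\section{Introduction}

A topological space is {\em crowded} if it has no isolated points. A crowded space is {\em irresolvable} if it cannot be partitioned into two dense sets, and it is {\em maximal} if no strictly finer topology is crowded. A countable crowded regular space of countable $\pi$-weight is never irresolvable. On the other hand, a maximal independent family gives rise to a countable regular irresolvable space, in which the Boolean combinations of the family provide the basic open sets. This led Scheepers \cite{Sch} to introduce the {\em irresolvability number} $\irr$, the least $\pi$-weight of a countable regular irresolvable space. It satisfies $\mathfrak{r}\leq\irr\leq\mathfrak{i}$, where $\mathfrak{r}$ and $\mathfrak{i}$ are the reaping and independence numbers.

The cardinal $\irr$ was studied further by Cancino-Manr\'iquez, Hru\v{s}\'ak and Meza-Alc\'antara \cite{CHM}. Let $\rscat$ and $\rnwd$ be the reaping numbers of $\mathcal{P}(\mathbb{Q})$ modulo the scattered sets and modulo the nowhere dense sets, respectively. By \cite{CHM} and the earlier work of Balcar, Hern\'andez-Hern\'andez and Hru\v{s}\'ak \cite{BHH},
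\[
\max\{\mathfrak{d},\mathfrak{r}\}\leq\rscat\leq\irr\leq\mathfrak{i}
\qquad\text{and}\qquad
\max\{\cofM,\rscat\}\leq\rnwd\leq\mathfrak{i}.
\]
Among the questions raised in \cite{CHM} are whether $\irr=\mathfrak{i}$, and whether the lower bound $\mathfrak{d}$ can be improved to $\cofM$. More recently, Cancino-Manr\'iquez \cite{Can} proved the consistency of $\rnwd<\irr$. In his model $\irr=\mathfrak{i}=\mathfrak{c}$. We answer both questions in the negative, see Theorem \ref{main}:

\begin{thm*}
It is relatively consistent with $\ZFC$ that there is a countable maximal topological group of weight $\aleph_1$ and
\[
\irr=\mathfrak{u}=\mathfrak{d}=\aleph_1<\nonM=\nonN=\mathfrak{i}=\mathfrak{c}=\aleph_2.
\]
\end{thm*}

Together with \cite{Can}, this gives:

\begin{crl*}
$\irr$ is independent of each of $\cofM$ and $\rnwd$.
\end{crl*}

Our approach comes from the work of Cancino-Manr\'iquez, Fischer and Switzer \cite{CFS} on ideal independent families. They attach certain filters to such a family, arrange that these are ultrafilters which survive forcing, and deduce that the family stays maximal by studying the {\em outer hull} of a name, that is, the set of points which some stronger condition puts into it. For us the attached filter is the filter of punctured neighborhoods of zero in Malykhin's maximal group \cite{Mal}, which can be taken to be a stable ordered-union ultrafilter. Unlike the filters in \cite{CFS}, it is not a $p$-point, so the preservation theory of $p$-points does not apply to it. We therefore take outer hulls of names for trees of block sequences. We also show that an outer hull stays in the ultrafilter when only extensions of large norm are allowed as witnesses (Lemma \ref{hull}). The outcome is the following, see Theorems \ref{onestep} and \ref{invariant}:

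\begin{thm*}
$(\CH)$ There is a countable maximal topological group which remains maximal after any countable support iteration of finitely branching tree forcings given by submeasures.
\end{thm*}

Forcings of this kind are familiar from \cite[Section 7.3]{BJ} and \cite{RoSh}. The preservation of Ramsey ultrafilters by tree forcings is studied in \cite[Chapter 6]{RoSh} and in the recent paper of Mej\'ia and Ramos-Garc\'ia \cite{MR}. Stable ordered-union ultrafilters are more delicate: Raghavan and Stepr\=ans \cite{RaSt} showed that there may be none, even in the presence of two non-isomorphic Ramsey ultrafilters. Zheng \cite{Zh} proved that they are preserved by side-by-side Sacks forcing, which however does not make the ground model reals meager.

The use of a special ultrafilter is not an accident of the proof, see Theorem \ref{nwd}:

\begin{thm*}
If $\irr<\rnwd$, and in particular if $\irr<\cofM$, then there is a nowhere dense ultrafilter.
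\end{thm*}

The last section lists some problems which we leave open.

\subsection{Preliminaries}
Our notation for cardinal characteristics follows \cite{BlH}, and for proper forcing we refer to \cite{Ab,BJ}. Regular spaces are assumed to be $T_1$.

Let $\FIN$ be the set of non-empty finite subsets of $\om$. For $s,t\in\FIN$ we write $s<t$ if $\max s<\min t$. A {\em block sequence} is a $<$-increasing sequence in $\FIN$. The letters $\sigma,\tau$ denote finite block sequences and $X=\langle x_i:i\in\om\rangle$ denotes an infinite one. We let $X/n=\langle x_i:i\geq n\rangle$. The set of all unions of finitely many, and at least one, terms of $X$ is denoted $\FU(X)$, and similarly for $\FU(\sigma)$. For $A\subseteq\FIN$ and $s\in\FIN$ let
\[
A-s=\{t\in\FIN: s<t\text{ and }s\cup t\in A\},
\]
and let $\Bl(A)$ be the set of finite block sequences with all terms in $A$. A {\em block tree} is a non-empty set $T\subseteq\Bl(\FIN)$ closed under initial segments. We write $\suc_T(\sigma)=\{s:\sigma\cat s\in T\}$, and $[T]$ for the set of infinite branches of $T$.

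For an ultrafilter $\U$ on $\FIN$ we say that
\begin{enumerate}
\item $\U$ is {\em ordered-union} if it has a base of sets of the form $\FU(X)$;
\item $\U$ is {\em stable ordered-union}, or {\em Milliken--Taylor}, if for every countable $\mathcal{C}\subseteq\U$ there is $X$ such that $\FU(X)\in\U$ and every member of $\mathcal{C}$ contains $\FU(X/n)$ for some $n$;
\item $\U$ is {\em idempotent} if it contains $\{t:\min t>n\}$ for every $n$, and $\{s:A-s\in\U\}\in\U$ for every $A\in\U$.
\end{enumerate}
If $\U$ is ordered-union, then $\{t:\min t\leq n\}\notin\U$, since this set contains no $\FU(X)$. Hence $\FU(X)\in\U$ implies $\FU(X/n)\in\U$ for all $n$. It follows that Milliken--Taylor ultrafilters are ordered-union, and that ordered-union ultrafilters are idempotent. We will use three known facts.
\begin{itemize}
\item[(F1)] Under $\CH$ there is a Milliken--Taylor ultrafilter \cite{Bl}.
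\item[(F2)] If $\U$ is Milliken--Taylor, then every $2$-coloring of the pairs $s<t$ in $\FIN$ is constant on the pairs from some member of $\U$ \cite[Theorem 4.2]{Bl}.
\item[(F3)] A filter on $\FIN$ which contains all the sets $\{t:\min t>n\}$ and has a base of sets of the form $\FU(X)$ extends to an idempotent ultrafilter. This follows from the Ellis--Numakura lemma, see \cite[Lemma 2.1]{FB}.
\end{itemize}

Let $\U$ be Milliken--Taylor in the ground model $V$. In $V$ or in a generic extension, a subset of $\FIN$ is {\em $\U$-positive} if it meets every member of $\U$. A block tree $T$ is {\em $\U$-positive} if $\suc_T(\sigma)$ is $\U$-positive for all $\sigma\in T$, and it is {\em $\U$-branching} if $\suc_T(\sigma)$ contains a member of $\U$ for all $\sigma\in T$. A forcing notion {\em preserves} $\U$ if it forces that $\U$ generates an ultrafilter. If the forcing is also proper, then the generated ultrafilter is again Milliken--Taylor, because every countable subset of $\U$ in the extension is covered by a countable subset of $\U$ from $V$.

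\section{Ultrafilters and irresolvability}

The spaces we will preserve are the following, which go back to Malykhin \cite{Mal}. We regard $[\om]^{<\om}$ as a group under symmetric difference.

\begin{dfn}
Let $\U$ be an ordered-union ultrafilter. We denote by $\mathbb{G}_{\U}$ the group $[\om]^{<\om}$ with the topology in which the subgroups $\FU(X)\cup\{\emptyset\}$, for $\FU(X)\in\U$, form a neighborhood base at $\emptyset$.
\end{dfn}

\begin{prp}\label{group}
$\mathbb{G}_{\U}$ is a countable regular topological group, which is maximal and irresolvable. If $\U$ has a base of size $\kappa$, then $\mathbb{G}_{\U}$ has weight at most $\kappa$, and so $\irr\leq\kappa$.
\end{prp}

\begin{proof}
The given subgroups are infinite, they are directed under reverse inclusion, and their intersection is trivial. Thus they define a crowded, Hausdorff, zero-dimensional group topology. Each subgroup has countably many cosets and $\kappa$ is infinite, which gives the bound on the weight.

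If $\mathbb{G}_{\U}$ is partitioned into two sets, then one of them contains some $\FU(X)\in\U$. This is a non-empty open set, so the other piece is not dense. Finally, suppose that $O$ is open in a finer crowded topology and $x\in O$. The set $\{t\in\FIN:x\triangle t\in O\}$ meets every member of $\U$, since $x$ is not isolated in the finer topology. So it belongs to $\U$, and $O$ is a neighborhood of $x$ in $\mathbb{G}_{\U}$.
\end{proof}

Recall that a non-principal ultrafilter on $\om$ is {\em nowhere dense} if every function from $\om$ to $2^\om$ maps some member of it onto a nowhere dense set. Shelah \cite{Sh} showed that such ultrafilters need not exist. The next theorem says that without them, irresolvable spaces obey the lower bound which was found for independent families in \cite{BHH}.

\begin{thm}\label{nwd}
If there are no nowhere dense ultrafilters, then $\rnwd\leq\irr$.
\end{thm}

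\begin{proof}
Let $Y=\{y_n:n\in\om\}$ be a regular irresolvable space with a $\pi$-base $\mathcal{B}$ of size $\irr$. The regular open algebra of $Y$ is complete, atomless and $\sigma$-centered. B{\l}aszczyk and Shelah \cite{BlSh} proved that if there are no nowhere dense ultrafilters, then every such algebra has a countable atomless regular subalgebra. Identifying this subalgebra with the clopen algebra of $2^\om$, we get open sets $O_\eta\subseteq Y$, for $\eta\in 2^{<\om}$, such that:
\begin{enumerate}
\item $O_\emptyset=Y$, and $O_{\eta\cat 0}$, $O_{\eta\cat 1}$ are disjoint subsets of $O_\eta$;
\item for each $B\in\mathcal{B}$ there is $\eta$ such that $B\cap O_\rho\neq\emptyset$ for all $\rho\supseteq\eta$.
\end{enumerate}
Identify $\mathbb{Q}$ with a countable dense subset of $2^\om$. Let $\pi(y_n)\in\mathbb{Q}$ extend the longest $\eta$ with $|\eta|\leq n$ and $y_n\in O_\eta$. Then $\pi$ sends all but finitely many points of $O_\rho$ to extensions of $\rho$. Non-empty open subsets of $Y$ are infinite, so by (2) the set $\pi[B]$ is somewhere dense for each $B\in\mathcal{B}$.

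Given $A\subseteq\mathbb{Q}$, irresolvability yields $B\in\mathcal{B}$ contained in $\pi^{-1}[A]$ or in its complement. Then $\pi[B]$ is contained in $A$ or disjoint from $A$. Thus $\{\pi[B]:B\in\mathcal{B}\}$ witnesses $\rnwd\leq\irr$.
\end{proof}

We close this section with two combinatorial lemmas. The first is a standard consequence of (F2).

\begin{lemma}\label{diagonal}
Let $\U$ be a Milliken--Taylor ultrafilter.
\begin{enumerate}
\item Suppose $A_\sigma\in\U$ for every finite block sequence $\sigma$. Then there is $A\in\U$ such that $A\subseteq A_\emptyset$, and $t\in A_\sigma$ whenever $s<t$ are in $A$ and $s$ is the last term of $\sigma$.
\item If $T$ is a $\U$-branching block tree, then $\Bl(A)\subseteq T$ for some $A\in\U$. In particular, there is $X\in[T]$ with $\FU(X)\in\U$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $B_s\in\U$ be the intersection of the finitely many $A_\sigma$ such that $\sigma$ has last term $s$. Color a pair $s<t$ according to whether $t\in B_s$, and let $H\in\U$ be homogeneous. For $s\in H$ there is $t\in H\cap B_s$ with $s<t$, so $t\in B_s$ holds for all $s<t$ in $H$. Take $A=H\cap A_\emptyset$.

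For (2), apply (1) with $A_\sigma=\suc_T(\sigma)$ for $\sigma\in T$ and $A_\sigma=\FIN$ otherwise. By induction on length, every member of $\Bl(A)$ is in $T$. Any $X$ with $A\supseteq\FU(X)\in\U$ is then a branch.
\end{proof}

The counting in the second lemma is that of Fern\'andez-Bret\'on's proof that Laver forcing relative to $\U$ has the Laver property \cite[Section 3]{FB}.

\begin{lemma}\label{thin}
Let $\U$ be a Milliken--Taylor ultrafilter and, for $j\in\om$, let $f_j$ be a function on $\FIN$ with finite range. Then there is $A\in\U$ such that $|f_j[A]|\leq 2^{j+1}-1$ for all $j$.
\end{lemma}

\begin{proof}
For $s\in[\om]^{<\om}$, let $g_j(s)$ be the value for which
\[
C=\{t\in\FIN:f_j(s\cup t)=g_j(s)\}
\]
belongs to $\U$. If $C-t\in\U$, then $g_j(s\cup t)=g_j(s)$. As $\U$ is idempotent, the set of $t$ such that
\[
f_j(s\cup t)=g_j(s\cup t)=g_j(s)
\]
is therefore in $\U$. Let $T$ consist of the block sequences $\langle x_i:i<n\rangle$ such that
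\begin{equation}\label{stab}
f_j(s\cup x_i)=g_j(s\cup x_i)=g_j(s)
\end{equation}
whenever $j\leq i<n$ and $s\in\FU(\langle x_l:l<i\rangle)\cup\{\emptyset\}$. Only finitely many requirements are imposed on each new term, so $T$ is $\U$-branching. By Lemma \ref{diagonal} there is $X\in[T]$ with $A=\FU(X)\in\U$.

Fix $j$ and $u\in A$. Either $u\in\FU(X\rest j)$, or $u=s\cup t$ with $s\in\FU(X\rest j)\cup\{\emptyset\}$ and $t\in\FU(X/j)$. In the second case, adding the blocks of $t$ one at a time and using \eqref{stab}, we get $f_j(u)=g_j(s)$. The first case accounts for at most $2^j-1$ values and the second for at most $2^j$.
\end{proof}

\section{Forcing Invariant Irresolvable Spaces}

Throughout this section $\U$ is a Milliken--Taylor ultrafilter. If a forcing notion preserves $\U$, then in the extension the old open sets of $\mathbb{G}_{\U}$ generate the topology associated with the ultrafilter generated by $\U$. By Proposition \ref{group}, the group then remains maximal and irresolvable. Our first step is to run the Galvin--Glazer proof of Hindman's theorem (see \cite{HS}) in the extension. This reduces the preservation of $\U$ to finding old branches through new trees.

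\begin{lemma}\label{criterion}
Let $\PP$ be a forcing notion. Suppose that whenever $p\in\PP$ forces that $\dot S$ is a $\U$-positive block tree, there are $q\leq p$ and $X\in V$ such that $\FU(X)\in\U$ and $q\forces X\in[\dot S]$. Then $\PP$ preserves $\U$.
\end{lemma}

\begin{proof}
Work in a generic extension. By (F3) there is an idempotent ultrafilter $\W\supseteq\U$. It suffices to show that every $B\in\W$ contains a member of $\U$.

Let $B^\star=\{s\in B:B-s\in\W\}$, which belongs to $\W$. For $s\in B^\star$ we have $(B-s)^\star\subseteq B^\star-s$, and so $B^\star-s\in\W$. Consider the block tree $S=\{\sigma:\FU(\sigma)\subseteq B^\star\}$. For $\sigma\in S$,
\[
\suc_S(\sigma)=B^\star\cap\bigcap_{s\in\FU(\sigma)}(B^\star-s)\in\W .
\]
Hence $S$ is $\U$-positive. By the hypothesis and genericity, $S$ has a branch $X\in V$ with $\FU(X)\in\U$, and then $\FU(X)\subseteq B$.
\end{proof}

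A {\em submeasure} on a finite set $K$ is a monotone function $\nu:\mathcal{P}(K)\to\om$ such that $\nu(\emptyset)=0$ and $\nu(C\cup C')\leq\nu(C)+\nu(C')$.

\begin{dfn}\label{forcing}
Let $\mathbf{K}=\langle K_n,\nu_n:n\in\om\rangle$, where $\nu_n$ is a submeasure on the non-empty finite set $K_n$ and $\lim_n\nu_n(K_n)=\infty$. For a tree $p\subseteq\bigcup_m\prod_{n<m}K_n$ and $\eta\in p$, the {\em norm} of $\eta$ in $p$ is
\[
\|\eta\|_p=\nu_{|\eta|}(\{a:\eta\cat a\in p\}).
\]
We say that $p$ is {\em $(m,k)$-large} if $\|\eta\|_p>k$ for all $\eta\in p$ with $|\eta|\geq m$. The forcing $\TK$ consists of the non-empty trees $p$ without terminal nodes such that for each $k$ there is $m$ for which $p$ is $(m,k)$-large. It is ordered by inclusion.
\end{dfn}

For $\eta\in p$, let $p[\eta]$ be the condition consisting of the nodes of $p$ comparable with $\eta$. We write $q\leq_m p$ if $q\leq p$ and the two trees have the same nodes of length $m$. A {\em fusion sequence} is a sequence $\langle p_n,m_n:n\in\om\rangle$ such that $m_n<m_{n+1}$, $p_{n+1}\leq_{m_n}p_n$, and $p_{n+1}$ is $(m_n,n)$-large. In this situation $q=\bigcap_n p_n$ is a condition. Indeed, $q$ agrees with $p_{n+1}$ up to level $m_{n+1}$, so its nodes with length in $[m_n,m_{n+1})$ have norm greater than $n$.

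The union of two conditions $q_0,q_1$ is a condition, below which $\{q_0,q_1\}$ is predense. To see the latter, note that if $r\leq q_0\cup q_1$ and $\eta\in r\setminus q_0$, then $r[\eta]\leq q_1$. Call $D\subseteq\TK$ an {\em ideal} if it is closed under extensions and under unions of two conditions. For example, the conditions forcing a given statement form an ideal. For an ideal $D$, a condition $p$ and $k\in\om$, let
\[
Z_{p,k}(D)=\{\eta\in p:\text{some $(|\eta|,k)$-large $q\leq p[\eta]$ belongs to $D$}\}.
\]

\begin{lemma}\label{Z}
Let $D$ be an ideal and $Z=Z_{p,k}(D)$.
\begin{enumerate}
\item If $\eta\in p\setminus Z$, then $\nu_{|\eta|}(\{a:\eta\cat a\in Z\})\leq k$.
\item If $r\leq p$ and $r\cap Z$ is finite, then no extension of $r$ belongs to $D$.
\item If all nodes of $p$ of length $m$ are in $Z$, then some $(m,k)$-large $q\leq_m p$ belongs to $D$.
\end{enumerate}
\end{lemma}

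\begin{proof}
If the set in (1) had submeasure greater than $k$, then the union of witnesses for the nodes $\eta\cat a\in Z$ would witness $\eta\in Z$. For (2), suppose that $q\leq r$ is in $D$, and let $q$ be $(m,k)$-large. Then $q[\eta]$ witnesses $\eta\in Z$ for each of the infinitely many $\eta\in q$ with $|\eta|\geq m$, a contradiction. For (3), take the union of witnesses for the nodes of length $m$.
\end{proof}

Given $Z\subseteq p$ and $\eta\in p\setminus Z$, let $p[\eta,Z]$ be the tree of all $\rho\in p[\eta]$ such that no $\xi\in Z$ satisfies $\eta\subseteq\xi\subseteq\rho$. Only proper initial segments of $\eta$ can belong to both $Z$ and $p[\eta,Z]$. By subadditivity, every $\rho\supseteq\eta$ in $p[\eta,Z]$ satisfies
\begin{equation}\label{loss}
\|\rho\|_{p[\eta,Z]}\geq\|\rho\|_p-\nu_{|\rho|}(\{a:\rho\cat a\in Z\}).
\end{equation}
The next proposition is standard for such forcings, and we include the short proof.

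\begin{prp}\label{proper}
$\TK$ is proper and $\om^\om$-bounding.
\end{prp}

\begin{proof}
Let $\dot\alpha$ be a name for an ordinal and let $p$ be $(m,k)$-large. The conditions which force $\dot\alpha$ into some finite ground model set form a dense ideal $D$. Let $Z=Z_{p,k}(D)$, and suppose that $\eta\in p\setminus Z$ has length $m$. By Lemma \ref{Z}(1) and \eqref{loss}, every $\rho\supseteq\eta$ in $p[\eta,Z]$ has norm at least $\|\rho\|_p-k>0$. So $p[\eta,Z]$ is a condition, and by Lemma \ref{Z}(2) it has no extension in $D$. This is impossible. Hence, by Lemma \ref{Z}(3), some $(m,k)$-large $q\leq_m p$ belongs to $D$.

Given names $\dot\alpha_n$ for ordinals, we can therefore build a fusion sequence below any condition, together with finite sets $F_n$, so that $p_{n+1}\forces\dot\alpha_n\in F_n$. Applied to the values of a name for a function in $\om^\om$, this shows that $\TK$ is $\om^\om$-bounding. If the $\dot\alpha_n$ list the names for ordinals in a countable elementary submodel $N$ containing $\mathbf{K}$ and $p_0$, then each step can be carried out in $N$. In that case $F_n\subseteq N$, and so $\bigcap_n p_n$ is $N$-generic.
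\end{proof}

If $p$ forces that $\dot B\subseteq\FIN$ is $\U$-positive, then the outer hull of $\dot B$ below $p$, in the sense of \cite{CFS}, is clearly in $\U$. This is not enough for a fusion argument, since a condition forcing $s\in\dot B$ may have a long initial part of small norm. We need the following refinement.

\begin{dfn}
The {\em $(m,k)$-outer hull} of $\dot B$ below $p$ is the set $H^{m,k}_p(\dot B)$ of all $s\in\FIN$ such that some $(m,k)$-large $q\leq_m p$ forces $s\in\dot B$.
\end{dfn}

\begin{lemma}\label{hull}
If $p\in\TK$ is $(m,k)$-large and forces that $\dot B$ is $\U$-positive, then $H^{m,k}_p(\dot B)\in\U$.
\end{lemma}

\begin{proof}
For $s\in\FIN$, let $D_s$ be the ideal of conditions forcing $s\in\dot B$, and let $Z_s=Z_{p,k}(D_s)$. There are finitely many nodes of length $m$. So by Lemma \ref{Z}(3), it suffices to show that $\{s:\eta\in Z_s\}\in\U$ for every $\eta\in p$ of length $m$. Suppose that this fails for $\eta$, so that $A_0=\{s:\eta\notin Z_s\}\in\U$.

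Choose $m=m_0<m_1<\cdots$ such that $p$ is $(m_j,(2^{j+1}-1)k+j)$-large for each $j$. For $j=0$ this is our hypothesis. The functions
\[
f_j(s)=\{\rho\in Z_s:|\rho|\leq m_{j+1}\}
\]
have finite range. By Lemma \ref{thin} there is $A\subseteq A_0$ in $\U$ such that $|f_j[A]|\leq 2^{j+1}-1$ for all $j$. Let $Z=\bigcup_{s\in A}Z_s$, and note that $\eta\notin Z$.

\begin{claim}
$r=p[\eta,Z]$ is a condition.
\end{claim}

\begin{proof}
Let $\rho\in r$ and $m_j\leq|\rho|<m_{j+1}$. Then $\rho\notin Z$. By Lemma \ref{Z}(1), for each $s\in A$ the set $C_s=\{a:\rho\cat a\in Z_s\}$ has submeasure at most $k$. Moreover $C_s$ is determined by $f_j(s)$, so at most $2^{j+1}-1$ different sets $C_s$ occur. Their union $\{a:\rho\cat a\in Z\}$ thus has submeasure at most $(2^{j+1}-1)k$. By \eqref{loss} and the choice of $m_j$, we get $\|\rho\|_r>j$. So $r$ has no terminal nodes and its norms tend to infinity.
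\end{proof}

For each $s\in A$ the set $r\cap Z_s$ is finite. By Lemma \ref{Z}(2), no extension of $r$ forces $s\in\dot B$. Hence $r\forces\dot B\cap A=\emptyset$, contrary to the assumption that $p$ forces $\dot B$ to be $\U$-positive.
\end{proof}

\begin{thm}\label{onestep}
$\TK$ preserves every Milliken--Taylor ultrafilter $\U$. In particular, it preserves the maximality and the irresolvability of $\mathbb{G}_{\U}$.
\end{thm}

\begin{proof}
We verify the hypothesis of Lemma \ref{criterion}. Let $p$ force that $\dot S$ is a $\U$-positive block tree. By recursion on length we define a block tree $T$ and, for $\sigma\in T$, a number $m_\sigma$ and a condition $p_\sigma\leq p$ which forces $\sigma\in\dot S$.

Put $p_\emptyset=p$. Given $\sigma\in T$ and $p_\sigma$, choose $m_\sigma$, larger than the numbers attached to the proper initial segments of $\sigma$, so that $p_\sigma$ is $(m_\sigma,|\sigma|)$-large. Let $\dot B_\sigma$ name the set $\suc_{\dot S}(\sigma)$, which $p_\sigma$ forces to be $\U$-positive. Define
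\[
\suc_T(\sigma)=H^{m_\sigma,|\sigma|}_{p_\sigma}(\dot B_\sigma).
\]
For $s$ in this set, let $p_{\sigma\cat s}\leq_{m_\sigma}p_\sigma$ be an $(m_\sigma,|\sigma|)$-large condition forcing $\sigma\cat s\in\dot S$.

By Lemma \ref{hull} the tree $T$ is $\U$-branching, and so by Lemma \ref{diagonal} it has a branch $X$ with $\FU(X)\in\U$. Now $\langle p_{X\rest n},m_{X\rest n}:n\in\om\rangle$ is a fusion sequence. Its intersection extends $p$ and forces $X\in[\dot S]$.
\end{proof}

\section{Small Irresolvable Spaces and Large Independent Families}

To iterate Theorem \ref{onestep} we have to pass through limit stages. For $p$-points this is done by a theorem of Blass and Shelah \cite{BS}, and iterated forcing with Milliken--Taylor ultrafilters is treated in \cite{Eis,Mil}. We claim no novelty for the next lemma, which adapts the Blass--Shelah argument. For completeness we prove it in the language of outer hulls.

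We use the proper iteration lemma \cite[Section 2]{Ab} in the following form. Let $N\prec H_\theta$ be countable and contain a given countable support iteration of proper forcings, and let $\alpha<\beta$ be stages in $N$. Suppose that $q$ is $(N,\PP_\alpha)$-generic and that $\dot r$ is a $\PP_\alpha$-name such that $q$ forces $\dot r\in\PP_\beta\cap N$ and $\dot r\rest\alpha\in\dot G_\alpha$. Then there is an $(N,\PP_\beta)$-generic $q'$ such that $q'\rest\alpha=q$ and $q'\forces\dot r\in\dot G_\beta$.

\begin{lemma}\label{limit}
Let $\U$ be a Milliken--Taylor ultrafilter, and let $\PP_\delta$ be the limit of a countable support iteration $\langle\PP_\alpha,\dot{\mathbb{Q}}_\alpha:\alpha<\delta\rangle$ of proper forcings, where $\delta$ is a limit ordinal. If $\PP_\alpha$ preserves $\U$ for all $\alpha<\delta$, then so does $\PP_\delta$.
\end{lemma}

\begin{proof}
If $\delta$ has uncountable cofinality, then every real is added at an earlier stage and there is nothing to prove. So fix an increasing sequence $\langle\alpha_n:n\in\om\rangle$ cofinal in $\delta$, with $\alpha_0=0$. We verify the hypothesis of Lemma \ref{criterion}. Let $p\in\PP_\delta$ force that $\dot S$ is a $\U$-positive block tree. All forcing relations below are computed in $V$.

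Let $\alpha<\delta$, let $G_\alpha$ be $\PP_\alpha$-generic, and let $r\leq p$ satisfy $r\rest\alpha\in G_\alpha$. In $V[G_\alpha]$ define the outer hull
\[
H_\alpha(r)=\{\sigma:\text{there is }r'\leq r\text{ with }r'\rest\alpha\in G_\alpha\text{ and }r'\forces\sigma\in\dot S\}.
\]
Recall that every subset of $\PP_\delta$ which lies in $V$ and is dense below $r$ contains some $r'\leq r$ with $r'\rest\alpha\in G_\alpha$.

The block tree $H_\alpha(r)$ is $\U$-branching. Indeed, let $r'$ witness $\sigma\in H_\alpha(r)$ and let $A\in\U$. The conditions which force $\sigma\cat s\in\dot S$ for some specific $s\in A$ are dense below $r'$. So the set of successors of $\sigma$ in $H_\alpha(r)$ meets $A$. This set is thus $\U$-positive, and $\U$ generates an ultrafilter in $V[G_\alpha]$.

For $\beta<\delta$, let $E_\beta\in V$ be the set of triples $(r,\sigma,A)$ such that $r\leq p$, $A\in\U$, $r\forces\sigma\in\dot S$, and
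\[
r\rest\beta\forces\text{``$\sigma\cat\tau\in H_\beta(r)$ for all $\tau\in\Bl(A)$''}.
\]

\begin{claim}\label{dense}
If $r\leq p$ forces $\sigma\in\dot S$, then $(r',\sigma,A)\in E_\beta$ for some $r'\leq r$ and some $A$.
\end{claim}

\begin{proof}
The condition $r\rest\beta$ forces that $\{\tau:\sigma\cat\tau\in H_\beta(r)\}$ is a $\U$-branching block tree. By Lemma \ref{diagonal}(2), applied in the extension by $\PP_\beta$, there are $u\leq r\rest\beta$ and $A\in\U$ such that $u$ forces this tree to contain $\Bl(A)$. Let $r'=u\cat r\rest[\beta,\delta)$. Then $u\forces H_\beta(r')=H_\beta(r)$, and so $r'$ is as required.
\end{proof}

Fix a countable $N\prec H_\theta$, for $\theta$ large enough, which contains the iteration, $\U$, $p$, $\dot S$ and $\langle\alpha_n:n\in\om\rangle$. By stability there is $X=\langle x_i:i\in\om\rangle$ such that $\FU(X)\in\U$ and every member of $\U\cap N$ contains all but finitely many $x_i$. By Lemma \ref{diagonal}(2) and elementarity, $\Bl(A)\subseteq H_0(p)$ for some $A\in\U\cap N$. After deleting finitely many terms of $X$, we may therefore assume that $X\in[H_0(p)]$.

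\begin{claim}\label{step}
Let $\alpha<\beta<\delta$ be in $N$, and let $G_\alpha$ contain an $(N,\PP_\alpha)$-generic condition. Suppose that $r\in N$, $r\leq p$, $r\rest\alpha\in G_\alpha$ and $X\in[H_\alpha(r)]$. Then for every $l$ there is $r'\leq r$ in $N$ such that $r'\rest\alpha\in G_\alpha$, $r'\forces X\rest l\in\dot S$ and $r'\rest\beta\forces X\in[H_\beta(r')]$.
\end{claim}

\begin{proof}
Work in $V[G_\alpha]$. By Claim \ref{dense}, for each $\sigma\in H_\alpha(r)$ there is $(r_\sigma,\sigma,A_\sigma)\in E_\beta$ with $r_\sigma\leq r$ and $r_\sigma\rest\alpha\in G_\alpha$. For all other $\sigma$ put $A_\sigma=\FIN$. Let $A\in\U$ be given by Lemma \ref{diagonal}(1) for the sets $A_\sigma$. By elementarity, we can choose both $A$ and the assignment $\sigma\mapsto(r_\sigma,A_\sigma)$ in $N[G_\alpha]$. Since $N[G_\alpha]\cap V=N$, the set $A$ and each $r_\sigma$ belong to $N$.

Take $n\geq l$ such that $x_i\in A$ for all $i\geq n$, and let $\sigma=X\rest(n+1)$. Then $\sigma\in H_\alpha(r)$, and its last term is in $A$. By the choice of $A$, we have $x_i\in A_\sigma$ for all $i>n$. As $(r_\sigma,\sigma,A_\sigma)\in E_\beta$, the condition $r'=r_\sigma$ is as required.
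\end{proof}

We now construct $(N,\PP_{\alpha_n})$-generic conditions $q_n$ and $\PP_{\alpha_n}$-names $\dot r_n$ such that $q_{n+1}\rest\alpha_n=q_n$ and $q_n$ forces the following:
\begin{enumerate}
\item $\dot r_n\in\PP_\delta\cap N$ and $\dot r_n\rest\alpha_n\in\dot G_{\alpha_n}$;
\item $\dot r_n\leq\dot r_{n-1}$, if $n>0$;
\item $\dot r_n$ forces $X\rest n\in\dot S$;
\item $X\in[H_{\alpha_n}(\dot r_n)]$.
\end{enumerate}
Start with the trivial condition $q_0$ and $\dot r_0=\check p$. Given $q_n$ and $\dot r_n$, let $\dot r_{n+1}$ be a $\PP_{\alpha_n}$-name for the condition provided by Claim \ref{step} with $\alpha=\alpha_n$, $\beta=\alpha_{n+1}$ and $l=n+1$. The proper iteration lemma, applied to $\dot r_{n+1}\rest\alpha_{n+1}$, gives $q_{n+1}$. Clause (4) holds at $n+1$ because $q_{n+1}$ forces $\dot r_{n+1}\rest\alpha_{n+1}$ into the generic filter.

Let $q=\bigcup_n q_n\in\PP_\delta$. By (1) and (2), $q$ forces that $\dot r_n\rest\alpha_m\in\dot G_{\alpha_m}$ for all $m\geq n$, and hence that $\dot r_n\in\dot G_\delta$. Thus $q$ is compatible with $p$, and by (3) it forces $X\in[\dot S]$. A common extension of $p$ and $q$ completes the proof.
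\end{proof}

\begin{thm}\label{invariant}
Let $\U$ be a Milliken--Taylor ultrafilter. Every countable support iteration of forcings of the form $\TK$ preserves $\U$, and so $\mathbb{G}_{\U}$ remains maximal and irresolvable in the extension. If the ground model satisfies $\CH$, then $\irr=\mathfrak{u}=\aleph_1$ in every such extension.
\end{thm}

\begin{proof}
The iteration is proper by Proposition \ref{proper}. We argue by induction on its length. At a successor step, $\U$ generates a Milliken--Taylor ultrafilter in the preceding model, and Theorem \ref{onestep} applies there. Limit steps are covered by Lemma \ref{limit}. Under $\CH$ there is such a $\U$ by (F1), and it has size $\aleph_1$. The last statement now follows from Proposition \ref{group}.
\end{proof}

It remains to choose the submeasures. Let $b\in\om^\om$ satisfy $b(n)>n$ for all $n$. Define $\mathbf{K}^b$ by $K_n=[b(n)]^{\leq n}$ and
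\[
\nu_n(C)=\min\{|F|:F\subseteq b(n)\text{ and no member of $C$ contains $F$}\}.
\]
This function is monotone and $\nu_n(\emptyset)=0$. It is subadditive, since the union of witnesses for $C$ and $C'$ is contained in no member of $C\cup C'$. Moreover $\nu_n(K_n)=n+1$. The generic branch for $\mathbb{T}(\mathbf{K}^b)$ is a function $\varphi$ with $\varphi(n)\in[b(n)]^{\leq n}$. As usual, we say that $\varphi$ {\em localizes} $y\in\om^\om$ if $y(n)\in\varphi(n)$ for all but finitely many $n$.

\begin{lemma}\label{slalom}
The generic branch for $\mathbb{T}(\mathbf{K}^b)$ localizes every ground model $y\in\prod_n b(n)$.
\end{lemma}

\begin{proof}
Given $p$, choose $m$ such that $p$ is $(m,1)$-large, and let
\[
q=\{\eta\in p:y(n)\in\eta(n)\text{ whenever }m\leq n<|\eta|\}.
\]
The set $F=\{y(n)\}$ shows that $\nu_n(\{a\in K_n:y(n)\notin a\})\leq 1$. Thus $\|\eta\|_q\geq\|\eta\|_p-1>0$ for all $\eta\in q$ with $|\eta|\geq m$. So $q$ is a condition, and it forces $y(n)\in\dot\varphi(n)$ for all $n\geq m$.
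\end{proof}

\begin{thm}\label{main}
Assume $\GCH$. There is a cardinal preserving generic extension in which there is a countable maximal topological group of weight $\aleph_1$ and
\[
\irr=\mathfrak{u}=\mathfrak{d}=\aleph_1<\nonM=\nonN=\mathfrak{i}=\mathfrak{c}=\aleph_2.
\]
\end{thm}

\begin{proof}
Fix a Milliken--Taylor ultrafilter $\U$. Let $\langle I_n:n\in\om\rangle$ be the partition of $\om$ into consecutive intervals with $|I_n|=n+1$. Put $b(n)=2^{n+1}$, and identify $b(n)$ with the set of functions from $I_n$ to $2$. Let $\PP_{\om_2}$ be the countable support iteration of $\mathbb{T}(\mathbf{K}^b)$ of length $\om_2$, and let $G$ be generic.

Each iterand is proper, $\om^\om$-bounding and of size continuum. By the standard theory of such iterations \cite{Ab,BJ}, $\PP_{\om_2}$ is proper, $\om^\om$-bounding and $\aleph_2$-cc. Furthermore, in $V[G]$ we have $\mathfrak{c}\leq\aleph_2$, and every set of $\aleph_1$ reals is contained in $V[G_\alpha]$ for some $\alpha<\om_2$. In particular $\mathfrak{d}=\aleph_1$. By Theorem \ref{invariant}, $\irr=\mathfrak{u}=\aleph_1$ and $\mathbb{G}_{\U}$ is a maximal group of weight $\aleph_1$.

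Let $Y\subseteq 2^\om$ have size $\aleph_1$, and fix $\alpha$ with $Y\subseteq V[G_\alpha]$. Let $\varphi$ be the branch added by the $\alpha$-th iterand. By Lemma \ref{slalom},
\[
Y\subseteq\bigcup_{m\in\om}\{y\in 2^\om:y\rest I_n\in\varphi(n)\text{ for all }n\geq m\}.
\]
Each set in this union is closed. It has measure zero, as $|\varphi(n)|/2^{n+1}\leq 1/2$ for all $n$, and so it is also nowhere dense. Hence $Y$ is both null and meager, and $\nonM=\nonN=\mathfrak{c}=\aleph_2$. Finally, $\nonM\leq\cofM\leq\mathfrak{i}$ by \cite{BHH}, and so $\mathfrak{i}=\aleph_2$.
\end{proof}

\begin{crl}\hfill
\begin{enumerate}
\item $\irr$ is independent of each of $\cofM$ and $\rnwd$.
\item $\rscat<\cofM$ is consistent, and hence so is $\rscat<\rnwd$.
\item A cardinal in Cicho\'n's diagram is provably at most $\irr$ if and only if it is provably at most $\max\{\mathfrak{d},\mathfrak{r}\}$.
\end{enumerate}
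\end{crl}

\begin{proof}
In the model of Theorem \ref{main} we have $\rscat\leq\irr<\cofM\leq\rnwd$, while $\cofM\leq\rnwd<\irr$ holds in the model of \cite{Can}. This gives (1) and (2). For (3), the four cardinals $\nonM$, $\nonN$, $\cofM$ and $\mathrm{cof}(\mathcal{N})$ exceed $\irr$ in our model. Each of the remaining six is provably at most $\mathfrak{d}$ or at most $\mathrm{cov}(\mathcal{N})$. Since $\mathrm{cov}(\mathcal{N})\leq\mathfrak{r}$ (see \cite{BlH}) and $\max\{\mathfrak{d},\mathfrak{r}\}\leq\irr$, the statement follows.
\end{proof}

\section{Conclusion and Open Questions}

Theorem \ref{main} shows that small countable irresolvable spaces, and even small maximal groups, do not yield small maximal independent families. In our model $\mathfrak{i}$ is large because $\cofM$ is, and our method does not separate $\mathfrak{i}$ from both cardinals at once.

\begin{question}
If $\irr=\cofM=\aleph_1$, does it follow that $\mathfrak{i}=\aleph_1$?
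\end{question}

Since we iterate with countable support, we obtain only $\mathfrak{c}=\aleph_2$.

\begin{question}
Is $\irr=\aleph_1$ consistent with $\nonM>\aleph_2$?
\end{question}

The ideal independent family constructed in \cite{CFS} survives every proper, $\om^\om$-bounding forcing which preserves $p$-points. Our Lemma \ref{hull}, in contrast, depends on the form of the conditions.

\begin{question}
Does $\CH$ imply that there is a countable regular space which remains irresolvable after every proper, $\om^\om$-bounding forcing which preserves $p$-points?
\end{question}

Finally, our witness is built from a Milliken--Taylor ultrafilter, which is a much stronger object than the one produced by Theorem \ref{nwd}.

\begin{question}
Does $\irr<\cofM$ imply that there is a $p$-point?
\end{question}

\end{document}
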